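\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Singularity of hitting measures]{An elementary proof of singularity of hitting measures for cocompact Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kosenko and Tiozzo that random walks on the side pairings of a centrally symmetric hyperbolic polygon have singular hitting measure. The proof rests on the Markov property, a finite system of linear equations, and Lebesgue's differentiation theorem.

It applies to every finitely supported measure on a discrete cocompact group of isometries of the hyperbolic plane, reflection groups included, and it also shows that the hitting measure has Hausdorff dimension less than $1$.
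\end{abstract}

\maketitle

Let $\mu$ be a finitely supported probability measure on a group $G$ of isometries of the hyperbolic plane $\mathbb{H}$. Multiplying independent samples $g_1, g_2, \dots$ of $\mu$ gives the random walk
$$w_0 := e, \qquad w_n := g_1 g_2 \dots g_n.$$
Its \emph{hitting measure} assigns to a Borel set $E \subseteq \partial \mathbb{H}$ the mass
$$\nu(E) := \mathbb{P}\left( w_n o \textup{ converges to a point of } E \right),$$
which does not depend on the base point $o \in \mathbb{H}$. When the support of $\mu$ generates a non-elementary group, $\nu$ has total mass one, but we will not need this fact.

\smallskip
The hitting measure can be absolutely continuous with respect to Lebesgue measure if $\mu$ is allowed to have infinite support \cite{Fu}, or if $G$ is not discrete (\cite{Bo12}, \cite{BPS}). The \emph{singularity conjecture}, which goes back to Kaimanovich--Le Prince \cite{KP}, asserts that $\nu$ is singular when $\mu$ is finitely supported and $G$ is discrete. For lattices with cusps, results of this kind begin with Guivarc'h--Le Jan \cite{GL}. In the cocompact case, walks associated to regular polygons were treated in \cite{CLP} and \cite{Ko}, and Kosenko and Tiozzo \cite{KT22} then dealt with centrally symmetric ones.

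As in \cite{KT22}, polygons are compact and convex. A centrally symmetric polygon satisfies the \emph{cycle condition} if, for some integer $k \geq 1$, the angles at its even vertices add up to $\frac{2\pi}{k}$, and so do the angles at its odd vertices. Our goal is a simple proof of their main result.

\begin{theorem}[\cite{KT22}] \label{T:main}
Suppose that the centrally symmetric hyperbolic $2m$-gon $P$ satisfies the cycle condition, and denote by $T$ the set of the $2m$ hyperbolic translations which carry a side of $P$ onto the opposite side. Then every probability measure $\mu$ with support contained in $T$ has hitting measure singular with respect to Lebesgue measure.
\end{theorem}

The polygon serves only to place $T$ inside a discrete cocompact group. What we actually prove is the following, in which $\mu$ need be neither symmetric nor generating.

\begin{theorem} \label{T:general}
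Let $G < \textup{Isom}(\mathbb{H})$ be discrete and cocompact. Then every finitely supported probability measure $\mu$ on $G$ has hitting measure singular with respect to Lebesgue measure.
\end{theorem}

Since $G$ may reverse orientation, this also contains the theorem of \cite{KT22} on Coxeter groups; see Section \ref{S:polygons}.

For Fuchsian groups, Theorem \ref{T:general} is not new: the conjecture was settled in September 2026 by B\'enard \cite{Be} and, independently, for measures whose support generates $G$ as a semigroup, by Kosenko and Tiozzo \cite{KT26}. Bogachev \cite{Bog} extended the second proof to many lattices in higher dimension. Thus we know of three earlier routes to Theorem \ref{T:main}.
\begin{itemize}
\item The original one \cite{KT22} combines the characterization of absolute continuity by the Green metric \cite{BHM} with a delicate inequality for the translation lengths of the elements of $T$.
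\item The proof in \cite{Be} uses limit theorems for the winding of geodesics, Hodge theory with twisted coefficients, and a Chern class computation.
\item The proof in \cite{KT26} is the closest to ours. It uses the same characterization by the Green metric, the Martin boundary and the Na\"im kernel, ergodicity of the geodesic flow, the inverse of a restricted Green operator, and the structure of shift-invariant subspaces of $L^2(\mathbb{R})$.
\end{itemize}
None of these tools is needed here.

\subsection*{The fundamental inequality}
Let $\dim_H(\nu)$ be the least Hausdorff dimension of a set of full $\nu$-measure. If the support of $\mu$ generates the discrete cocompact group $G$ as a semigroup, then $\dim_H(\nu) = h/\ell$ by \cite{Tan}, where $h$ is the asymptotic entropy of the walk and $\ell$ is its drift in the hyperbolic metric. In that case the next statement says that the \emph{fundamental inequality} $h \leq \ell$ is strict. We obtain it directly from our argument, with no use of entropy.

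\begin{theorem} \label{T:dim}
For $G$ and $\mu$ as in Theorem \ref{T:general}, and in particular for $\mu$ as in Theorem \ref{T:main}, we have $\dim_H(\nu) < 1$.
\end{theorem}

\subsection*{The approach}
We find a function $f \neq 0$ on $(0, \infty) \subseteq \partial \mathbb{H}$ whose integral against $g \nu$ vanishes whenever $go$ lies to the left of the imaginary axis. If $\nu$ is not singular, then by zooming in at a single point we see that multiples of these measures $g\nu$ converge to $(x - \xi)^{-2} \, dx$, for a dense set of $\xi < 0$. This forces $f = 0$.

The idea of using a strip around the axis of a hyperbolic element as a barrier, and of playing a function which annihilates the hitting measures from the strip against the kernel $(x - \xi)^{-2}$, is due to \cite{KT26}. The use of moments to show that this kernel is injective appears in \cite{Bog}. Our two simplifications are the following. First, we take $f$ periodic rather than square integrable, so that its existence is a matter of linear algebra. Second, we produce the kernel by zooming rather than from the Na\"im current, which removes the potential theory and the ergodic theory. Zooming in at a point of differentiability is a classical device in Mostow rigidity; see Tukia \cite{Tu}.

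The proof of Theorem \ref{T:general} occupies Sections \ref{S:prelim}--\ref{S:harmonic}.

\section{Preliminary results} \label{S:prelim}

We work in the upper half-plane, with $\partial \mathbb{H} = \mathbb{R} \cup \{\infty\}$ and $o = i$. The length of an interval $J$ is denoted by $|J|$, and $g\nu(E) := \nu(g^{-1}E)$.

Let $G < \textup{Isom}(\mathbb{H})$ be discrete and cocompact. Then $G^+ := G \cap PSL_2(\mathbb{R})$ is a cocompact Fuchsian group, and we use three textbook properties of such groups (see \cite{Bea}): the quotient $G^+ \backslash PSL_2(\mathbb{R})$ is compact, every $G^+$-orbit in $\partial \mathbb{H}$ is dense, and $G^+$ contains a hyperbolic element. A M\"obius change of coordinates affects neither singularity nor dimension, so we assume that $G$ contains
$$a(z) := \lambda z, \qquad \textup{for some } \lambda > 1.$$

\begin{definition}
A finite Borel measure $\nu$ on $\partial \mathbb{H}$ has a \emph{flat blow-up} if there are constants $c_n > 0$ and maps $s_n(z) = x_n + r_n z$, with $x_n \in \mathbb{R}$, $r_n > 0$ and $r_n \to 0$, such that
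\begin{equation} \label{E:flat}
c_n \, \nu(s_n J) \to |J| \qquad \textup{for every bounded interval } J \subseteq \mathbb{R}.
\end{equation}
\end{definition}

\begin{lemma} \label{L:lebesgue}
If $\nu$ is not singular with respect to Lebesgue measure, then it has a flat blow-up.
\end{lemma}

\begin{proof}
By Lebesgue's differentiation theorem, the function $x \mapsto \nu((-\infty, x])$ is differentiable almost everywhere, and its derivative is the density of the absolutely continuous part of $\nu$. Hence it has a finite derivative $\rho > 0$ at some point $x_0$. Take $s_n(z) := x_0 + z/n$ and $c_n := n/\rho$.
\end{proof}

\section{A criterion for singularity} \label{S:criterion}

By a \emph{test function} we mean a bounded function $f : \partial \mathbb{H} \to \mathbb{R}$ which is continuous on $(0, \infty)$ and vanishes outside $(0, \infty)$. The following criterion does not involve the random walk.

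\begin{theorem} \label{T:criterion}
Let $\nu$ be a finite Borel measure on $\partial \mathbb{H}$. Suppose that some test function $f \neq 0$ satisfies
\begin{equation} \label{E:vanish}
\int f \, d(g \nu) = 0 \qquad \textup{for all } g \in G \textup{ with } \textup{Re}(g o) < 0.
\end{equation}
Then $\nu$ has no flat blow-up. In particular, $\nu$ is singular.
\end{theorem}

\begin{proof}
Assume that \eqref{E:flat} holds. By cocompactness, after passing to a subsequence, there are $\gamma_n \in G^+$ such that $\gamma_n s_n$ converges to some $\psi \in PSL_2(\mathbb{R})$. Fix any $g \in G^+$ such that $\xi := g\psi(\infty)$ lies in $(-\infty, 0)$, and set
$$\varphi_n := g \gamma_n s_n, \qquad \varphi := g \psi = \lim_{n \to \infty} \varphi_n.$$
Since $s_n^{-1} o = (i - x_n)/r_n \to \infty$, we have $g \gamma_n o = \varphi_n(s_n^{-1} o) \to \varphi(\infty) = \xi$. Hence \eqref{E:vanish} applies to $g \gamma_n$ for all large $n$.

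Let $I \subseteq (0, \infty)$ be an interval, possibly unbounded. The pole of $\varphi_n^{-1}$ tends to $\xi \notin [0, \infty]$, so for large $n$ the set $\varphi_n^{-1} I$ is a bounded interval, and its endpoints tend to those of $\varphi^{-1} I$. Squeezing it between fixed intervals and using \eqref{E:flat}, we get
$$c_n \, (g \gamma_n \nu)(I) = c_n \, \nu(s_n \varphi_n^{-1} I) \longrightarrow |\varphi^{-1} I| = \int_I \frac{C \, dx}{(x - \xi)^2},$$
where $C (x - \xi)^{-2}$, with $C > 0$, is the derivative of $\varphi^{-1}$. As this holds for all $I$, including $(0, \infty)$ itself, the restrictions of the measures $c_n \, g \gamma_n \nu$ to $(0, \infty)$ converge weakly to $C (x - \xi)^{-2} \, dx$. The function $f$ is bounded and continuous there, so \eqref{E:vanish} yields
\begin{equation} \label{E:transform}
\int_0^\infty \frac{f(x)}{(x - \xi)^2} \, dx = 0.
\end{equation}

The $G^+$-orbit of $\psi(\infty)$ is dense, so \eqref{E:transform} holds for a dense set of $\xi < 0$, and by continuity for all $\xi < 0$. Differentiating $j$ times at $\xi = -1$ and substituting $y = 1/(1+x)$, we obtain
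$$0 = \int_0^\infty \frac{f(x)}{(1 + x)^{j+2}} \, dx = \int_0^1 f\left( \frac{1}{y} - 1 \right) y^j \, dy \qquad \textup{for all } j \geq 0.$$
Polynomials are dense in $L^2(0,1)$, hence $f = 0$, a contradiction. The last claim follows from Lemma \ref{L:lebesgue}.
\end{proof}

\section{A harmonic function vanishing on a half-plane} \label{S:harmonic}

\begin{proposition} \label{P:test}
Let $\nu$ be the hitting measure of a finitely supported probability measure $\mu$ on $G$. Then some test function $f \neq 0$ satisfies \eqref{E:vanish}.
\end{proposition}

\begin{proof}
Let $L$ be the maximum of $d_\mathbb{H}(o, g o)$ over the support of $\mu$, let $Y \subseteq \mathbb{H}$ be the imaginary axis, and set
$$A := \{ b \in G \ : \ d_\mathbb{H}(b o, Y) \leq L \}.$$
Every element of $A$ has the form $a^n b$ with $n \in \mathbb{Z}$, $b \in A$ and $1 \leq |b o| \leq \lambda$. These conditions confine $bo$ to a compact subset of $\mathbb{H}$, so by discreteness there are only finitely many such $b$, say $b_1, \dots, b_N$.

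The test functions with $f \circ a = f$ form an infinite-dimensional vector space, as they correspond to the continuous functions of $\log x$ with period $\log \lambda$. Hence one of them, $f \neq 0$, solves the $N$ homogeneous linear equations
$$u(b_1) = \dots = u(b_N) = 0, \qquad \textup{where } u(g) := \int f \, d(g\nu).$$
Since $f \circ a = f$, we have $u(a g) = u(g)$ for all $g$. Thus $u$ vanishes on all of $A$.

Now let $\textup{Re}(g o) < 0$. The walk $(g w_n)$ has hitting measure $g \nu$; let $\tau \geq 0$ be the time of its first visit to $A$. If $g w_n o$ converges to a point of $(0, \infty)$, then one of the geodesic segments $[g w_n o, g w_{n+1} o]$ meets $Y$. These segments have length at most $L$, so $\tau < \infty$. As $f$ vanishes outside $(0, \infty)$, the Markov property at time $\tau$ gives
\[
u(g) = \sum_{b \in A} \mathbb{P}(\tau < \infty, \ g w_\tau = b) \, u(b) = 0. \qedhere
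\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
Apply Theorem \ref{T:criterion} to the function given by Proposition \ref{P:test}.
\end{proof}

\section{Symmetric polygons and Coxeter groups} \label{S:polygons}

It remains to recall why $T$ lies in a discrete cocompact group. We use the following case of Poincar\'e's polygon theorem (\cite{Ma}, \cite[Section 9.8]{Bea}): if the angles of a compact convex polygon $Q$ add up to $\frac{2\pi}{k}$ for an integer $k \geq 1$, then the half-turns about the midpoints of its sides generate a discrete group with fundamental domain $Q$. (Each side is paired with itself, and the vertices form a single cycle.)

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\sigma_0$ be the half-turn about the center of $P$. A diagonal joining two opposite vertices cuts $P$ into two polygons $Q$ and $\sigma_0 Q$. The angles of $P$ add up to $\frac{4\pi}{k}$, so those of $Q$ add up to $\frac{2\pi}{k}$. The half-turn about the midpoint of the diagonal is $\sigma_0$; let $\sigma_1, \dots, \sigma_m$ be the half-turns about the midpoints of the other sides of $Q$. Then $G := \langle \sigma_0, \dots, \sigma_m \rangle$ is discrete and cocompact.

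Exactly two orientation-preserving isometries carry the $j$th side of $P$ onto the opposite one, namely $\sigma_0$ and $\sigma_0 \sigma_j$, and the first is not a translation. Hence $T = \{ (\sigma_0 \sigma_j)^{\pm 1} : 1 \leq j \leq m \} \subseteq G$, and Theorem \ref{T:general} applies.
\end{proof}

The next statement was proven in \cite{KT22} for centrally symmetric polygons, and for measures giving equal weights to opposite sides.

\begin{corollary}
Let $P$ be a hyperbolic polygon whose angles are integer submultiples of $\pi$. Then every probability measure on the set of reflections in the sides of $P$ has singular hitting measure.
\end{corollary}

\begin{proof}
Again by Poincar\'e's theorem \cite{Ma}, these reflections generate a discrete group with fundamental domain $P$. Apply Theorem \ref{T:general}.
\end{proof}

\section{Hausdorff dimension}

This section is not needed for Theorems \ref{T:main} and \ref{T:general}. Let $\nu$ be the hitting measure in Theorem \ref{T:general}. We have shown that it has no flat blow-up, even with moving centers $x_n$. We turn this into a dimension bound by summing square roots of masses, as in Bourgain's work on classical harmonic measure \cite{Bo87}. The intervals which we subdivide are all of the form $[x, y)$.

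\begin{lemma} \label{L:gap}
There exist an integer $M \geq 2$ and $\epsilon \in (0,1)$ such that, whenever an interval $I$ with $|I| \leq 1$ is divided into $M$ equal intervals $I_1, \dots, I_M$, we have
$$\sum_{j = 1}^M \sqrt{\nu(I_j)} \leq M^{\frac{1}{2} - \epsilon} \sqrt{\nu(I)}.$$
\end{lemma}

\begin{proof}
Suppose not. Fix $n \geq 1$ and let $M := 2n^2$. For each $\epsilon$ some interval $I$ violates the inequality. Then $\nu(I) > 0$, and the proportions $p_j := \nu(I_j)/\nu(I)$ satisfy
$$\sum_{j=1}^M \left( \sqrt{p_j} - \frac{1}{\sqrt{M}} \right)^2 = 2 - \frac{2}{\sqrt{M}} \sum_{j=1}^M \sqrt{p_j} < 2 - 2 M^{-\epsilon}.$$
Taking $\epsilon$ small, we find $I$ with $|M p_j - 1| \leq 1/n$ for all $j$. Let $s_n$ be the increasing affine map from $[-n, n)$ onto $I$, whose slope is at most $\frac{1}{2n}$, and let $c_n := 2n/\nu(I)$. The intervals $J_j := s_n^{-1} I_j$ have length $1/n$, partition $[-n, n)$, and satisfy $c_n \, \nu(s_n J_j) = M p_j |J_j|$. Letting $n \to \infty$ we obtain \eqref{E:flat}, which is impossible by Theorem \ref{T:criterion} and Proposition \ref{P:test}.
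\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dim}]
Fix an interval $U$ of length $1$, and let $\mathcal{D}_n$ be its partition into $M^n$ equal intervals. Iterating Lemma \ref{L:gap} gives
$$\sum_{I \in \mathcal{D}_n} \sqrt{\nu(I)} \leq M^{n (\frac{1}{2} - \epsilon)}.$$
Call $I \in \mathcal{D}_n$ \emph{heavy} if $\nu(I) > M^{-n(1 - \epsilon)}$. The intervals of $\mathcal{D}_n$ which are not heavy have total mass at most
$$M^{-n(1-\epsilon)/2} \, M^{n(\frac{1}{2} - \epsilon)} = M^{-n \epsilon/2}.$$
By the Borel--Cantelli lemma, $\nu$-almost every point of $U$ lies in a heavy interval of $\mathcal{D}_n$ for all large $n$. There are at most $M^{n(1-\epsilon)}$ heavy intervals in $\mathcal{D}_n$, each of length $M^{-n}$, so the set of such points has Hausdorff dimension at most $1 - \epsilon$. Countably many intervals $U$ cover $\partial \mathbb{H} \setminus \{\infty\}$, hence $\dim_H(\nu) \leq 1 - \epsilon$.
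\end{proof}

\end{document}
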